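\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator\per{per}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\cyc{cyc}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Corol}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}

\title[The permanent-on-top problem]{Partial permutations and the sharp constant in the permanent-on-top problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Soules conjectured that the permanent of a positive semidefinite matrix of order $n$ is the largest eigenvalue of its Schur power matrix. This is false, and we determine the exact exponential rate at which it can fail. The largest eigenvalue is always at most $e^{\gamma n}$ times the permanent, where $\gamma$ is Euler's constant. The base $e^\gamma$ is optimal, already for real matrices and for the Bapat--Sunder inequality on Hadamard products. We also find the optimal base in every fixed rank. As a consequence, Lieb's permanental dominance conjecture holds for all subgroups and all characters up to the factor $e^{\gamma n}$.

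The main tool is an inequality between sums of tensor operators indexed by partial permutations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

\subsubsection{Permanental dominance}
Throughout the paper, $A=(a_{ij})$ is a positive semidefinite Hermitian matrix of order $n$. It is a \emph{correlation matrix} if its diagonal entries equal $1$. For $\pi$ in the symmetric group $S_n$, we put $a(\pi)=\prod_i a_{i,\pi(i)}$, so that $\per A=\sum_\pi a(\pi)$.

Lieb \cite{Lieb} conjectured that, for every subgroup $G$ of $S_n$ and every irreducible character $\chi$ of $G$,
\begin{equation}\label{eq:lieb}
\frac{1}{\chi(1)}\sum_{g\in G}\chi(g)\,a(g)\le \per A .
\end{equation}
A computer-assisted proof for $G=S_n$ has recently been announced by Sra \cite{Sra}, who defers arbitrary subgroups to a later paper.

\subsubsection{Two related conjectures}
The \emph{Schur power matrix} of $A$ is the positive semidefinite matrix
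$$\Pi(A)=\Big(\prod_{i=1}^n a_{\sigma(i),\tau(i)}\Big)_{\sigma,\tau\in S_n}.$$
We denote its largest eigenvalue by $\Lambda(A)$. All its row sums equal $\per A$, so $\Lambda(A)\ge\per A$. Two well-known conjectures concern this matrix.
\begin{itemize}
\item The \emph{permanent-on-top conjecture} of Soules \cite{Soules} states that $\Lambda(A)=\per A$. It would imply \eqref{eq:lieb}.
\item The conjecture of Bapat and Sunder \cite{BS} states that $\per(A\circ B)\le\per A$ for every correlation matrix $B$, where $\circ$ is the entrywise product. It would follow from the first one.
\end{itemize}
They were disproved by Shchesnovich \cite{Shch} and Drury \cite{Drury}, respectively. The size of the failure has a meaning in quantum optics. The ratios $\per(A\circ B)/\per A$ and $\Lambda(A)/\per A$ measure how much more strongly $n$ photons can bunch when they are partially distinguishable, or entangled, than when they are identical \cite{SNC,PCN}.

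\subsubsection{Exponential bounds}
Direct sums of counterexamples show that these ratios can grow exponentially with $n$. The natural problem is therefore to find the smallest constant $c$ such that $\Lambda(A)\le c^n\per A$ for all $n$ and all $A$. The closest earlier results are the following.
\begin{itemize}
\item Anari, Gurvits, Oveis Gharan and Saberi \cite{AGOS} compared $A$ with the diagonal matrices above it. Their inequality gives $c\le e^{1+\gamma}\approx4.84$, which is the best bound that we know of.
\item Yuan and Parrilo \cite{YP} refined this comparison in terms of the rank.
\item Anari and Ebrahimnejad \cite{AE} approximated the permanent itself within a factor $e^{\gamma n}$ by a concave maximization problem. Their upper bound concerns only the eigenvalue $\per A$ of $\Pi(A)$.
\end{itemize}

\subsection{Content of this article}

\subsubsection{Results}\label{sss:results}
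Our main result is that the smallest constant is $e^\gamma\approx1.781$.

\begin{Th}\label{th:main}
Every positive semidefinite Hermitian matrix $A$ of order $n$ satisfies
$$\Lambda(A)\le e^{\gamma n}\per A .$$
Conversely, let $0<c<e^\gamma$. For all large $n$, there is a real correlation matrix $A$ of order $n$ such that
$$\Lambda(A)\ge\per(A\circ A)>c^n\per A .$$
\end{Th}

\begin{Corol}\label{cor:lieb}
For every correlation matrix $B$, every subgroup $G$ of $S_n$ and every irreducible character $\chi$ of $G$,
$$\per(A\circ B)\le e^{\gamma n}\per A
\qquad\text{and}\qquad
\frac{1}{\chi(1)}\sum_{g\in G}\chi(g)\,a(g)\le e^{\gamma n}\per A .$$
In the first inequality, the base $e^\gamma$ is optimal.
\end{Corol}

We do not prove Lieb's conjecture. Theorem \ref{th:main} shows that the base in the second inequality cannot be lowered by bounding $\Lambda(A)$.

Next we fix the rank. Let $\psi=\Gamma'/\Gamma$ and
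$$c(t)=\frac{e^{\gamma+\psi(t)}}{t}\qquad(t\ge1).$$
This function increases to $e^\gamma$, with $c(1)=1$, $c(3/2)=e^2/6$ and $c(2)=e/2$. We write
$$c_{\C,d}=c(d)\quad(d\ge1),\qquad c_{\R,d}=c(d/2)\quad(d\ge2).$$

\begin{Th}\label{th:rank}
Let $\K=\R$ or $\C$, with $d\ge2$ if $\K=\R$.
\begin{enumerate}
\item If $A$ has entries in $\K$ and rank at most $d$, then
$$\Lambda(A)\le e^d\Big(1+\frac nd\Big)^d\,c_{\K,d}^{\,n}\,\per A .$$
\item Let $v_1,v_2,\ldots$ be an equidistributed sequence on the unit sphere of $\K^d$, and let $A_n$ be the Gram matrix of its first $n$ terms. Then
$$\lim_{n\to\infty}\Big(\frac{\Lambda(A_n)}{\per A_n}\Big)^{1/n}
=\lim_{n\to\infty}\Big(\frac{\per(A_n\circ\overline{A_n})}{\per A_n}\Big)^{1/n}=c_{\K,d}.$$
\end{enumerate}
\end{Th}

Thus, in complex rank at least $2$ and in real rank at least $3$, the Gram matrix of independent uniform unit vectors almost surely violates both conjectures at the largest possible exponential rate.

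In small rank, Hadamard products always come close to the top eigenvalue.

\begin{Prop}\label{prop:hadamard}
If $A$ has rank at most $d$, there is a correlation matrix $B$ such that
$$\per(A\circ B)\le\Lambda(A)\le e^d\Big(1+\frac nd\Big)^d\per(A\circ B).$$
\end{Prop}

Finally, $\Pi(A)$ splits into blocks indexed by the partitions of $n$. Let $\Lambda_L(A)$ be the largest eigenvalue of the blocks whose partition has at most $L$ rows. Restricted forms of Soules's conjecture of this kind go back to Pate; see \cite{PCN}.

\begin{Th}\label{th:rows}
If $A$ has rank at most $d$, then
$$\Lambda_L(A)\le\binom{n+dL-1}{n}\,c(L)^n\per A .$$
For fixed $d\ge L$, the base $c(L)$ is optimal.
\end{Th}

\subsubsection{Tools}
The number $\Lambda(A)$ is the norm of a sum of $n!$ tensor operators, one for each permutation. We place this sum at the end of a chain of sums over partial permutations, which assign only the first $j$ labels. Two consecutive terms of the chain can be compared by diagonalizing a single rank-one projection. This gives a determinant bound for the whole spectrum of $\Pi(A)$ (Proposition \ref{prop:det}), which is the main new step.

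The lower bounds for the permanent use known ideas. The concave program of paragraph \ref{ss:scaling} and the Gaussian estimate of Lemma \ref{lem:gauss} are those of Anari and Ebrahimnejad \cite{AE}. The random rounding of Lemma \ref{lem:round} follows \cite{AGOS,YP}, and the constants $c(d)$ already occur in \cite{YP}. Equidistributed vectors were used in \cite{AGOS} to show that the comparison made there is tight. We include proofs of all these estimates.

\subsection{Outline of the paper}
In section \ref{sec:partial}, we introduce the sums over partial permutations and prove the determinant bound. In section \ref{sec:comparison}, we compare this bound with the permanent and prove the statements of paragraph \ref{sss:results}.

\section{Partial permutations and the Schur power matrix}\label{sec:partial}

\subsection{The Schur power matrix as a Gram matrix}
Write $a_{ij}=v_i^*v_j$ with $v_1,\ldots,v_n\in\C^d$. One can take for $d$ any integer at least equal to the rank, and one can take real vectors if $A$ is real. If some $v_j$ is zero, then $\Pi(A)=0$ and all our inequalities are trivial. So we assume that the $v_j$ are non-zero.

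For $\sigma\in S_n$, let $v_\sigma=v_{\sigma(1)}\otimes\cdots\otimes v_{\sigma(n)}$. Then $\Pi(A)$ is the Gram matrix of the $v_\sigma$. It therefore has the same non-zero eigenvalues as $\sum_\sigma v_\sigma v_\sigma^*$, and
\begin{equation}\label{eq:frame}
\Lambda(A)=\Big\|\sum_{\sigma\in S_n}v_\sigma v_\sigma^*\Big\|.
\end{equation}
We recall why $\Lambda(A)$ controls the other quantities of the introduction.

\begin{Lem}\label{lem:rayleigh}
With the notation of Corollary \ref{cor:lieb}, both $\per(A\circ B)$ and $\chi(1)^{-1}\sum_{g\in G}\chi(g)a(g)$ are at most $\Lambda(A)$.
\end{Lem}

\begin{proof}
The matrix $\Pi(B)^T$ is positive semidefinite and has trace $n!$. Hence
$$n!\,\per(A\circ B)=\sum_{\sigma,\tau}\Pi(A)_{\sigma,\tau}\Pi(B)_{\sigma,\tau}
=\Tr\big(\Pi(A)\Pi(B)^T\big)\le n!\,\Lambda(A).$$
For the second quantity, extend $\chi$ by zero to a vector $f\in\C^{S_n}$. Then $\|f\|^2=|G|$. As $\Pi(A)_{\sigma,\tau}=a(\tau\sigma^{-1})$, the orthogonality relations give
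$$f^*\Pi(A)f=\sum_{g\in G}a(g)\sum_{h\in G}\overline{\chi(h)}\chi(gh)
=\frac{|G|}{\chi(1)}\sum_{g\in G}\chi(g)a(g).$$
The left-hand side is at most $|G|\,\Lambda(A)$.
\end{proof}

\subsection{Sums over partial permutations}\label{ss:chain}
In this paragraph, $w_1,\ldots,w_n$ are non-zero vectors of $\C^d$. We put
$$P_j=w_jw_j^*,\qquad R_j=I-P_1-\cdots-P_j\qquad(R_0=I),$$
and we assume that $R_n$ is positive definite. Then every $R_j$ is positive definite. We write $\preceq$ for the positive semidefinite order.

\begin{Def}
A \emph{partial permutation of size $j$} is an injection $\varphi$ from the set of labels $\{1,\ldots,j\}$ to the set of positions $\{1,\ldots,n\}$. We attach to it the operator $T_\varphi=F_1\otimes\cdots\otimes F_n$ on $(\C^d)^{\otimes n}$, where
$$F_s=\begin{cases}P_i&\text{if } s=\varphi(i),\\ R_j&\text{if $s$ is not in the image of }\varphi.\end{cases}$$
We denote by $T_j$ the sum of the $T_\varphi$ over all partial permutations of size $j$.
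\end{Def}

The two ends of the chain are
\begin{equation}\label{eq:ends}
T_0=I,\qquad T_n=\sum_{\sigma\in S_n}w_\sigma w_\sigma^*.
\end{equation}
To compare consecutive terms, let $p_j=w_j^*R_{j-1}^{-1}w_j$. There is a rank-one orthogonal projection $E_j$ such that
\begin{equation}\label{eq:conj}
R_{j-1}^{-1/2}P_jR_{j-1}^{-1/2}=p_jE_j,\qquad
R_{j-1}^{-1/2}R_jR_{j-1}^{-1/2}=I-p_jE_j.
\end{equation}
In particular, $0<p_j<1$ and
\begin{equation}\label{eq:telescope}
\det R_j=(1-p_j)\det R_{j-1}.
\end{equation}

\begin{Lem}\label{lem:step}
For $1\le j\le n$, one has
$$T_j\preceq\frac{1}{e\,(1-p_j)}\,T_{j-1}.$$
\end{Lem}

\begin{proof}
Fix a partial permutation $\varphi$ of size $j-1$. It leaves $N=n-j+1$ positions free. After reordering the tensor factors, we have
$$T_\varphi=Q\otimes R_{j-1}^{\otimes N},\qquad Q=P_1\otimes\cdots\otimes P_{j-1}\succeq0.$$
An extension of $\varphi$ of size $j$ is the choice of a free position for the label $j$. So the sum of the operators attached to these extensions is $Q\otimes Y$, where
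$$Y=\sum_{s=1}^N R_j^{\otimes(s-1)}\otimes P_j\otimes R_j^{\otimes(N-s)}.$$
Write $p=p_j$ and $E=E_j$. Multiply $Y$ on both sides by $(R_{j-1}^{-1/2})^{\otimes N}$. By \eqref{eq:conj}, the result is
$$Y'=\sum_{s=1}^N (I-pE)^{\otimes(s-1)}\otimes pE\otimes(I-pE)^{\otimes(N-s)}.$$
Choose an orthonormal basis of $\C^d$ whose first vector spans the range of $E$. The operator $Y'$ is diagonal in the associated tensor basis. On a basis tensor in which the first vector occurs $k$ times, its eigenvalue is
$$kp(1-p)^{k-1}\le\frac{kp\,e^{-kp}}{1-p}\le\frac1{e(1-p)}.$$
Hence $e(1-p)\,Y\preceq R_{j-1}^{\otimes N}$. Since $Q\succeq0$, it follows that $e(1-p)\,Q\otimes Y\preceq T_\varphi$.

Every partial permutation of size $j$ extends exactly one partial permutation of size $j-1$. Summing over $\varphi$ ends the proof.
\end{proof}

\subsection{A determinant bound for the spectrum}

\begin{Prop}\label{prop:det}
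Let $W$ be the Gram matrix of $w_1,\ldots,w_n$, and assume that $I-\sum_jw_jw_j^*$ is positive definite. Then
$$\Lambda(W)\le\frac{e^{-n}}{\det\big(I-\sum_jw_jw_j^*\big)}.$$
\end{Prop}

\begin{proof}
Apply Lemma \ref{lem:step} for $j=n,n-1,\ldots,1$. By \eqref{eq:telescope}, the product of the numbers $1-p_j$ is $\det R_n$. So $T_n\preceq e^{-n}(\det R_n)^{-1}T_0$. We conclude with \eqref{eq:frame} and \eqref{eq:ends}.
\end{proof}

\begin{Rem}
The operator $T_j$ has a probabilistic meaning. Measure each of $n$ particles with the effects $P_1,\ldots,P_n,R_n$. Then $T_j$ is the effect of the event that each of the first $j$ outcomes occurs exactly once. Lemma \ref{lem:step} bounds the conditional probability of the $j$-th step, whatever the state of the particles. This is why the bound applies to all eigenvalues of $\Pi(W)$ at once.
\end{Rem}

\section{Comparison with the permanent}\label{sec:comparison}

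We use three standard facts. Let $g$ be a standard complex Gaussian vector of $\C^d$, with density $\pi^{-d}e^{-|x|^2}$. Wick's formula reads
\begin{equation}\label{eq:wick}
\per A=\E\prod_{j=1}^n|v_j^*g|^2 .
\end{equation}
The direction of $g$ is independent of its norm, and $\E|g|^{2n}=n!\binom{n+d-1}{n}$. Thus
\begin{equation}\label{eq:upper}
\per A\le n!\binom{n+d-1}{n}\max_{|u|=1}\prod_j|v_j^*u|^2 .
\end{equation}
Finally, the tensor $\frac1{n!}\sum_\sigma v_\sigma$ has squared norm $\per A/n!$. Taking its scalar product with $u^{\otimes n}$, we get
\begin{equation}\label{eq:point}
\per A\ge n!\prod_j|v_j^*u|^2\qquad\text{for every unit vector }u\in\C^d.
\end{equation}

\subsection{The upper bound}

\subsubsection{Choice of a scaling}\label{ss:scaling}
Suppose that the $v_j$ lie in $\K^d$, with $\K=\R$ or $\C$. On positive definite $d\times d$ matrices over $\K$, consider the function
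$$F(X)=\sum_{j=1}^n\log(v_j^*Xv_j)+\log\det X-\Tr X .$$
The quantity $\sum_j\log(v_j^*Xv_j)-\frac12\Tr X$ is bounded above. The quantity $\log\det X-\frac12\Tr X$ tends to $-\infty$ when an eigenvalue of $X$ tends to $0$ or to $\infty$. So $F$ attains its maximum.

From now on, $X$ is a maximizer and $\lambda_j=v_j^*Xv_j$. The gradient of $F$ vanishes at $X$, which means that
\begin{equation}\label{eq:critical}
I-\sum_{j=1}^n\frac{v_jv_j^*}{\lambda_j}=X^{-1}.
\end{equation}
Multiplying by $X$ and taking traces, we obtain $\Tr X=n+d$.

By \eqref{eq:critical}, Proposition \ref{prop:det} applies to the vectors $w_j=v_j/\sqrt{\lambda_j}$. Their Gram matrix $W$ satisfies $\Pi(A)=\big(\prod_j\lambda_j\big)\Pi(W)$. Therefore
\begin{equation}\label{eq:top}
\Lambda(A)\le e^{-n}\det X\prod_{j=1}^n\lambda_j .
\end{equation}

\subsubsection{The Gaussian estimate}
The same expression bounds the permanent from below.

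\begin{Lem}\label{lem:gauss}
One has $\per A\ge e^{-\gamma n}\,e^{-n}\det X\prod_j\lambda_j$.
\end{Lem}

\begin{proof}
Let $x=X^{1/2}g$. This vector has density $\pi^{-d}(\det X)^{-1}e^{-x^*X^{-1}x}$, so \eqref{eq:wick} can be rewritten as
$$\per A=\det X\cdot\E\Big[e^{x^*X^{-1}x-|x|^2}\prod_j|v_j^*x|^2\Big].$$
We have $\E[x^*X^{-1}x]=d$ and $\E|x|^2=\Tr X=n+d$. Moreover, $|v_j^*x|^2$ is an exponential random variable of mean $\lambda_j$, so $\E\log|v_j^*x|^2=\log\lambda_j-\gamma$. Jensen's inequality gives
$$\log\per A\ge\log\det X-n+\sum_j(\log\lambda_j-\gamma).\qedhere$$
\end{proof}

Lemma \ref{lem:gauss} and \eqref{eq:top} together give $\Lambda(A)\le e^{\gamma n}\per A$, which is the first part of Theorem \ref{th:main}. The two inequalities of Corollary \ref{cor:lieb} then follow from Lemma \ref{lem:rayleigh}.

\subsection{Matrices of given rank}

\subsubsection{Random rounding}
We first explain where the constants $c_{\K,d}$ come from. Let $y$ be uniform on the unit sphere of $\K^d$.
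\begin{itemize}
\item If $\K=\C$, then $|y_1|^2$ has the law $\mathrm{Beta}(1,d-1)$.
\item If $\K=\R$, then $y_1^2+y_2^2$ has the law $\mathrm{Beta}(1,\frac d2-1)$.
\end{itemize}
Here $\mathrm{Beta}(1,0)$ is the point mass at $1$. The logarithm of a $\mathrm{Beta}(1,t-1)$ variable has mean $-\gamma-\psi(t)$. Thus, in the complex and in the real case respectively,
\begin{equation}\label{eq:beta}
\E\log|y_1|^2=-\log(d\,c_{\C,d}),\qquad
\E\log\frac{y_1^2+y_2^2}{2}=-\log(d\,c_{\R,d}).
\end{equation}

\begin{Lem}\label{lem:round}
Let $v_1,\ldots,v_n\in\K^d$ and let $M$ be a non-zero $d\times L$ matrix over $\K$, with $L\ge2$ if $\K=\R$. Then
$$\per A\ge\frac{n!\,\prod_j|M^*v_j|^2}{\big(c_{\K,L}\Tr(MM^*)\big)^n}.$$
\end{Lem}

\begin{proof}
We may assume that no $M^*v_j$ is zero. Define a random unit vector $u\in\C^L$ as follows. If $\K=\C$, it is uniform. If $\K=\R$, it is $(a+ib)/\sqrt2$, where $(a,b)$ is a uniform orthonormal pair in $\R^L$.

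In both cases $\E[uu^*]=I/L$. Put $x=Mu$. By concavity of the logarithm,
$$\E\log|x|^2\le\log\big(\Tr(MM^*)/L\big).$$
By rotation invariance and \eqref{eq:beta},
$$\E\log|v_j^*x|^2=\log|M^*v_j|^2-\log(L\,c_{\K,L}).$$
So some non-zero value of $x$ satisfies
$$\prod_j\frac{|v_j^*x|^2}{|x|^2}\ge\frac{\prod_j|M^*v_j|^2}{\big(c_{\K,L}\Tr(MM^*)\big)^n}.$$
It remains to apply \eqref{eq:point} to $x/|x|$.
\end{proof}

\subsubsection{Upper bounds in rank $d$}
The arithmetic-geometric mean inequality gives $\det X\le(1+n/d)^d$. We also have
$$\frac{n!}{(n+d)^n}\ge e^{-n}\Big(1+\frac dn\Big)^{-n}\ge e^{-n-d}.$$
Inserting these two bounds in \eqref{eq:top}, we get
\begin{equation}\label{eq:toprank}
\Lambda(A)\le e^d\Big(1+\frac nd\Big)^d\cdot\frac{n!\,\prod_j\lambda_j}{(n+d)^n}.
\end{equation}
Now apply Lemma \ref{lem:round} to $M=X^{1/2}$, for which $|M^*v_j|^2=\lambda_j$ and $\Tr(MM^*)=n+d$. It shows that the last fraction in \eqref{eq:toprank} is at most $c_{\K,d}^{\,n}\per A$. This proves part (1) of Theorem \ref{th:rank}.

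\subsubsection{Hadamard products}
Let $Z$ be any positive definite $d\times d$ matrix, and put $\mu_j=v_j^*Zv_j$. Let $B_Z$ be the Gram matrix of the unit vectors
$$z_j=\overline{Z^{1/2}v_j}\big/\sqrt{\mu_j}.$$
Then $A\circ B_Z$ is the Gram matrix of the vectors $v_j\otimes z_j$. In the standard basis $(e_k)$, the vector
$$u=\frac1{\sqrt{\Tr Z}}\sum_{k,l}(Z^{1/2})_{kl}\,e_k\otimes e_l$$
has norm $1$, and $(v_j\otimes z_j)^*u=\sqrt{\mu_j/\Tr Z}$. Applying \eqref{eq:point} in $\C^d\otimes\C^d$, we obtain
\begin{equation}\label{eq:hadamard}
\per(A\circ B_Z)\ge\frac{n!\,\prod_j\mu_j}{(\Tr Z)^n}.
\end{equation}
For $Z=X$, the right-hand side is the last fraction in \eqref{eq:toprank}. Together with Lemma \ref{lem:rayleigh}, this proves Proposition \ref{prop:hadamard}.

\subsection{Optimality of the constants}
Let $v_1,v_2,\ldots$ be unit vectors of $\K^d$ whose empirical measures converge weakly to the uniform probability measure $\omega$ on the sphere. Independent uniform vectors have this property almost surely. Let $A_n$ be the Gram matrix of $v_1,\ldots,v_n$.

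For $Z=I$, the matrix $B_Z$ is $\overline{A_n}$, and \eqref{eq:hadamard} becomes
\begin{equation}\label{eq:big}
\per(A_n\circ\overline{A_n})\ge\frac{n!}{d^{\,n}}.
\end{equation}
We now show that $\per A_n$ is smaller than this by the announced exponential factor.

\begin{Lem}\label{lem:small}
One has
$$\limsup_{n\to\infty}\frac1n\log\frac{\per A_n}{n!}\le-\log(d\,c_{\K,d}).$$
\end{Lem}

\begin{proof}
Fix $\varepsilon>0$. As $u$ ranges over the unit sphere of $\C^d$, the functions $y\mapsto\log(\varepsilon+|y^*u|^2)$ form a bounded and equicontinuous family on the unit sphere of $\K^d$. So their averages over $v_1,\ldots,v_n$ converge to their integrals uniformly in $u$. The binomial coefficient in \eqref{eq:upper} is a polynomial in $n$. Hence the upper limit in the statement is at most
$$m_\varepsilon=\max_{|u|=1}\int\log(\varepsilon+|y^*u|^2)\,d\omega(y).$$
If $\K=\C$, the integral does not depend on $u$, and
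$$m_\varepsilon=\int\log(\varepsilon+|y_1|^2)\,d\omega(y).$$
If $\K=\R$, multiply $u$ by a phase so that its real and imaginary parts become orthogonal. After a rotation, we have $|y^*u|^2=ty_1^2+(1-t)y_2^2$ for some $t\in[0,1]$. The integral is concave in $t$ and invariant under $t\mapsto1-t$. So it is largest at $t=1/2$, and
$$m_\varepsilon=\int\log\Big(\varepsilon+\frac{y_1^2+y_2^2}2\Big)\,d\omega(y).$$
In both cases, monotone convergence and \eqref{eq:beta} show that $m_\varepsilon$ tends to $-\log(d\,c_{\K,d})$ as $\varepsilon$ decreases to $0$.
\end{proof}

By \eqref{eq:big} and Lemma \ref{lem:small},
$$\liminf_{n\to\infty}\Big(\frac{\per(A_n\circ\overline{A_n})}{\per A_n}\Big)^{1/n}\ge c_{\K,d}.$$
On the other hand, Lemma \ref{lem:rayleigh} and part (1) of Theorem \ref{th:rank} give
$$\per(A_n\circ\overline{A_n})\le\Lambda(A_n)\le e^{o(n)}\,c_{\K,d}^{\,n}\per A_n.$$
This proves part (2) of Theorem \ref{th:rank}.

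Now let $0<c<e^\gamma$. Since $\psi(t)-\log t$ tends to $0$, we can choose $d\ge2$ with $c_{\R,d}>c$. The corresponding matrices $A_n$ are real correlation matrices, and $\per(A_n\circ A_n)>c^n\per A_n$ for all large $n$. This completes the proofs of Theorem \ref{th:main} and Corollary \ref{cor:lieb}.

\subsection{Partitions with few rows}
Consider the element
$$\mathbf a=\sum_{\pi\in S_n}a(\pi)\,\pi$$
of the group algebra $\C[S_n]$. The matrix of left multiplication by $\mathbf a$ is $\Pi(A)^T$. So $\mathbf a$ acts as a positive semidefinite operator in every unitary representation. The number $\Lambda_L(A)$ is its largest eigenvalue on the irreducible representations indexed by partitions with at most $L$ rows.

By Schur--Weyl duality, these are exactly the irreducible constituents of $(\C^L)^{\otimes n}$. On that space, a permutation $\pi$ has trace $L^{\cyc(\pi)}$, where $\cyc(\pi)$ is its number of cycles. Bounding the largest eigenvalue by the trace, we get
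$$\Lambda_L(A)\le\sum_{\pi}a(\pi)L^{\cyc(\pi)}
=\sum_{\kappa}\ \prod_{l=1}^L\per A[\kappa^{-1}(l)].$$
Here $\kappa$ runs over the maps from $\{1,\ldots,n\}$ to $\{1,\ldots,L\}$, and $A[S]$ is the principal submatrix indexed by $S$.

Let $H$ be a $d\times L$ matrix of independent standard complex Gaussian variables. By \eqref{eq:wick}, applied to each column of $H$, the last sum equals $\E\prod_j|H^*v_j|^2$. Separating the norm of $H$ from its direction, as in \eqref{eq:upper}, gives
$$\Lambda_L(A)\le n!\binom{n+dL-1}{n}\max_{\Tr(MM^*)=1}\prod_j|M^*v_j|^2 .$$
Lemma \ref{lem:round} with $\K=\C$ now yields the inequality of Theorem \ref{th:rows}.

For the optimality, let $A$ have rank at most $L$. Then $\pi\mapsto a(\pi)$ is a matrix coefficient of $(\C^L)^{\otimes n}$. So $\mathbf a$ acts by zero on the representations whose partition has more than $L$ rows, and $\Lambda_L(A)=\Lambda(A)$. Part (2) of Theorem \ref{th:rank}, in complex rank $L$, shows that $c(L)$ cannot be lowered. This proves Theorem \ref{th:rows}.

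\begin{Rem}
Unlike Theorem \ref{th:main}, Theorem \ref{th:rows} is not uniform in the rank: its binomial factor is subexponential only when $dL=o(n)$. We do not know whether $\Lambda_L(A)\le c(L)^n\per A$ holds in every rank. This is an equality for $L=1$, and Theorem \ref{th:main} is its limit as $L$ tends to infinity.
\end{Rem}

\end{document}
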